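\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SO}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}

\title{Operads of subexponential growth}
\author{Claude}
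\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for finitely generated operads of
subexponential growth over any field. Modulo a locally nilpotent ideal,
a connected nonsymmetric operad of this kind embeds in a finite product
of explicit triangular operads built from associative algebras. A
parallel theorem holds for symmetric operads, and there the ideal is
nilpotent when the Gelfand-Kirillov dimension is finite. We deduce a
polynomial-or-exponential dichotomy for nonsymmetric operads without zero
divisors, and we classify the finitely generated prime symmetric operads
of GK-dimension two. We also determine all growth functions of finitely
generated nonsymmetric operads up to equivalence.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Throughout, $\FF$ is a field of arbitrary characteristic, and algebras are
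unital and associative unless we say otherwise. All operads are reduced,
that is, $\PP(0)=0$. The \emph{growth function}, the \emph{Gelfand-Kirillov
dimension} and the \emph{generating series} of a locally finite operad
$\PP$ are
\[
\gamma_\PP(n)=\sum_{i\leq n}\dim\PP(i),\quad
\GK(\PP)=\limsup_{n\to\infty}\log_n\gamma_\PP(n),\quad
G_\PP(z)=\sum_n\dim\PP(n)z^n.
\]
The growth is \emph{exponential} if $\gamma_\PP(n)\geq c^n$ for some $c>1$
and all large $n$, and \emph{subexponential} otherwise.

For groups, slow growth forces algebraic structure, as in Gromov's
theorem \cite{Gro81}. For operads, most known results are numerical.
Khoroshkin and Piontkovski \cite{KP15} showed that a nonsymmetric operad
of polynomial growth with a finite Gr\"obner basis has a rational
generating series. Qi, Xu, Zhang and Zhao \cite{QXZZ20} showed that the
GK-dimensions of finitely generated nonsymmetric operads form the set
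$\{0,1\}\cup[2,\infty]$, and that the generating series need not be
holonomic. Their examples are all manufactured from associative algebras.
Structural results exist for $2$-unitary symmetric operads \cite{BYZ20},
which are not reduced, and for symmetric operads of GK-dimension one. In
the latter case Li, Qi, Xu, Zhang, Zhang and Zhao \cite{LQX26} classified
the finitely generated prime operads, and they asked for the same in
GK-dimension two.

We show that, up to a locally nilpotent ideal, associative algebras are
the only source of operads of subexponential growth. For an algebra $A$
with center $Z$, put $\TT_A(n)=Z\oplus A^n\oplus Z$ and
\begin{multline*}
(\lambda;a_1,\dots,a_n;\rho)\circ_i(\lambda';a'_1,\dots,a'_m;\rho')\\
=(\lambda\lambda';\ \rho'a_1,\dots,\rho'a_{i-1},\ a_ia'_1,\dots,a_ia'_m,\
\lambda'a_{i+1},\dots,\lambda'a_n;\ \rho\rho').
\end{multline*}
This is an operad of operations on the triangular matrices
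$\left(\begin{smallmatrix}Z&A\\0&Z\end{smallmatrix}\right)$, in which
$(1;1,1;1)$ is the matrix product. Generators of arity greater than two
require a periodic variant, given in Construction \ref{con2.1} and also
denoted by $\TT_A$. We call all these operads \emph{triangular}. Recall
that $\PP$ is \emph{connected} if $\PP(1)=\FF\id$. Replacing $\PP(1)$ by
$\FF\id$ preserves finite generation and the type of growth
\cite[Lemma 3.2]{QXZZ20}. Here is the main theorem.

\begin{theorem}
\label{thm0.1}
Let $\PP$ be a finitely generated connected nonsymmetric operad of
subexponential growth (resp.\ of finite GK-dimension). Then there are a
locally nilpotent ideal $\cN$ and an embedding
\[
\PP/\cN\hookrightarrow\TT_{A_1}\times\dots\times\TT_{A_t},
\]
where the $A_j$ are finitely generated algebras of subexponential growth
(resp.\ of finite GK-dimension). Conversely, every finitely generated
connected suboperad of such a product has subexponential growth (resp.\
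finite GK-dimension).
\end{theorem}

No presentation, identity or bound on the GK-dimension is assumed. The
ideal $\cN$ cannot always be chosen nilpotent, even when
$\GK(\PP)\leq3$ (Example \ref{ex4.2}).

Counting tree monomials, as in \cite{QXZZ20}, cannot give such a theorem,
because passing to a monomial operad destroys the relations that we want
to find. We study instead the operators that substitute an operation into
the $p$th input. They satisfy the defining relations of Thompson's group
$F$, whose connection with associative laws is classical
\cite{CFP96,GG05}. The growth hypothesis is used twice. First it shows
that these operators generate a ring without nilpotent elements, and then
it shows that they commute.

When there are no zero divisors, only commutative algebra remains.

\begin{theorem}
\label{thm0.2}
Let $\PP$ be a finitely generated connected nonsymmetric operad in which
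$f\circ_ig\neq0$ whenever $f,g\neq0$. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\PP$ has exponential growth.
\item[(2)] There are an integer $e\geq1$, a finitely generated connected
graded commutative domain $K$ concentrated in degrees divisible by $e$, a
graded automorphism $\sigma$ of $K$ with $\sigma^e=1$, and a graded ideal
$\fa$ of $K$, such that
\[
\PP(n)=\fa_{n-1}\quad(n\geq2),\qquad f\circ_ig=f\,\sigma^{i-1}(g).
\]
In particular $G_\PP(z)$ is rational and $\GK(\PP)$ is an integer.
\end{enumerate}
\end{theorem}

Associative domains, in contrast, can have intermediate growth; see
\cite[Example 6.4]{QXZZ20}.

Theorem \ref{thm0.1} does not describe the ideal $\cN$. The next result
shows that $\cN$ produces no new growth types. Two increasing functions
$F,G$ are \emph{equivalent} if $F(n)\leq cG(cn)$ and $G(n)\leq cF(cn)$ for
some $c$ and all $n\geq1$.

\begin{theorem}
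\label{thm0.3}
Up to equivalence, the growth functions of finitely generated locally
finite nonsymmetric operads are exactly those of finitely generated
algebras.
\end{theorem}

The latter were determined by Bell and Zelmanov \cite{BZ21}, and our proof
uses their theorem.

In the symmetric case the models are the operads
$\SO^{\pm}_A(n)\subseteq Z\oplus A^n$ of Construction \ref{con7.1}, and the
conclusion is stronger.

\begin{theorem}
\label{thm0.4}
Let $\PP$ be a finitely generated locally finite symmetric operad of
subexponential growth (resp.\ of finite GK-dimension). Then there are
finitely generated algebras $A^\pm$ of subexponential growth (resp.\ of
finite GK-dimension) and a morphism
$\PP\to\SO^+_{A^+}\times\SO^-_{A^-}$ whose kernel, in arities at least
two, is locally nilpotent (resp.\ nilpotent).
\end{theorem}

This describes the prime operads of every finite GK-dimension. Part (2)
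below answers \cite[Question 0.8(1,2)]{LQX26}, the classification being up
to finitely many arities.

\begin{theorem}
\label{thm0.5}
Let $\PP$ be a finitely generated locally finite prime symmetric operad
with $0<\GK(\PP)<\infty$.
\begin{enumerate}
\item[(1)] $\PP$ is a suboperad of $\SO_A^\epsilon$ for a sign $\epsilon$
and a finitely generated prime locally finite graded algebra $A$ of finite
GK-dimension.
\item[(2)] If $\GK(\PP)=2$, then $G_\PP(z)$ is rational. Moreover there is
a finitely generated graded central subalgebra $C\subseteq A$,
concentrated in even degrees if $\epsilon=-$, for which one of the
following holds.
\begin{enumerate}
\item[(a)] $\GK(C)=2$ and $\PP(n)\cong C_{n-1}$. Every $\circ_i$ is the
product of $C$, and $\SG_n$ acts trivially or by the sign according to
$\epsilon$.
\item[(b)] $\GK(A)=1$, and for a graded left ideal $L$ of $A$ and all
$n\gg0$,
\[
\PP(n)=\Big\{(\lambda;a_1,\dots,a_n)\in C_{n-1}\oplus A_{n-1}^{\,n}:\
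\sum_ia_i-\lambda\in L\Big\}.
\]
\end{enumerate}
All such data occur.
\end{enumerate}
\end{theorem}

Our last application concerns a not necessarily associative algebra $V$.
Let $b_n(V)$ be the dimension of the span of the bracketings of
$x_1\cdots x_n$, viewed as multilinear maps on $V$. Allowing the variables
to be permuted gives the codimension $c_n(V)$. Codimensions can have
intermediate growth \cite{GMZ06}, but not for simple algebras.

\begin{corollary}
\label{cor0.6}
Let $V$ be a simple algebra of any dimension, not necessarily associative
or unital. Then $b_n(V)$ grows at least exponentially unless $V$ is
associative, and $c_n(V)$ grows at least exponentially unless $V$ is a
field.
\end{corollary}

Section \ref{sec1} sets up the algebra of marked operations, and Section
\ref{sec2} constructs the triangular operads. Section \ref{sec3} contains
the main argument. Theorems \ref{thm0.1}, \ref{thm0.2} and \ref{thm0.3} are
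proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The remaining
results are proved in Section \ref{sec7}.

\section{Preliminaries}
\label{sec1}

\subsection{Conventions}
We use the partial definition of an operad and the terminology of
\cite{QXZZ20}. Operads are nonsymmetric (\emph{ns}) until Section
\ref{sec7}. Elements are homogeneous, and $f\in\PP(n)$ has \emph{degree}
$\deg f=n-1$. Since $\gamma_\PP$ is increasing, the growth is exponential
as soon as $\gamma_\PP(Cm)\geq c^m$ for some $C$, some $c>1$ and all large
$m$. For a finitely generated algebra $A$ we put $\gamma_A(n)=\dim W^n$,
where $W\ni1$ is a finite dimensional generating subspace. The limit of
$\gamma_A(n)^{1/n}$ exists by submultiplicativity.

A \emph{chain} of length $t$ in a subset $X$ of $\PP$ is an element
\[
f_1\circ_{i_1}(f_2\circ_{i_2}(\cdots\circ_{i_{t-1}}f_t)),\qquad f_j\in X.
\]
The set $X$ is \emph{nilpotent} if all its chains of some length vanish.
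An ideal is \emph{locally nilpotent} if its finite subsets are nilpotent.
Such a finite subset generates a finite dimensional suboperad, because a
large tree with vertices of bounded arity contains a long chain.

\subsection{Marked operations}
Let $R=\bigoplus_{l,r\geq0}R_{l,r}$, where $R_{l,r}$ is a copy of
$\PP(l+1+r)$ in which input number $l+1$ is regarded as \emph{marked}. For
$f\in\PP(n)$, let $\partial_if\in R_{i-1,n-i}$ be $f$ with its $i$th input
marked. The product
\[
\partial_if\cdot\partial_jg=\partial_{i+j-1}(f\circ_ig)
\]
makes $R$ an $\NN^2$-graded algebra. It is the planar version of the
familiar derivative of an operad.

An element of $R_{l,r}$ has $l$ \emph{left inputs}, numbered from the left
end, and $r$ \emph{right inputs}, numbered from the right end. On either
side, the inputs of $ab$ are those of $a$ followed by those of $b$. A
\emph{substitution} is a finite sequence of partial compositions at
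unmarked inputs. By the operad axioms, the elements obtained from
$a_1\cdots a_m$ by substitutions are exactly the products
$S_1(a_1)\cdots S_m(a_m)$, where the $S_j$ are substitutions.

A graded ideal of $R$ is \emph{closed} if it is stable under
substitutions. Substitutions act on the quotient by a closed ideal, and
for homogeneous elements of this quotient
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
S_1(a_1)\cdots S_m(a_m)\neq0\quad\Longrightarrow\quad a_1\cdots a_m\neq0.
\end{equation}

\begin{definition}
\label{def1.1}
A quotient $B$ of $R$ by a closed ideal is \emph{admissible} if $B$ is
prime and, for each nonzero homogeneous $b\in B$, there is a finite set
$Y$ of homogeneous elements with $(bY)^m\neq\{0\}$ for all $m$.
\end{definition}

The next proof adapts a standard argument about the Levitzki radical.

\begin{lemma}
\label{lem1.2}
Let $X\subseteq R$ be a finite set of homogeneous elements with
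$X^m\not\subseteq\{0\}$ for all $m$. Then $X$ has nonzero image in some
admissible quotient.
\end{lemma}

\begin{proof}
The sets $X^m$ are finite, so by Zorn's lemma there is a closed ideal
maximal among those containing no $X^m$. Let $B$ be the quotient. For a
nonzero homogeneous $b\in B$, the elements $cS(b)c'$, with $c,c'$
homogeneous and $S$ a substitution, span a nonzero closed ideal $I_b$ of
$B$. By maximality $I_b$ contains the image of some $X^t$.

Hence $I_bI_{b'}\neq0$ for nonzero homogeneous $b,b'$, and
\eqref{E1.0.1} gives $bBb'\neq0$. Passing to lexicographically highest
components shows that $B$ is prime.

Write the elements of $X^t$ as finite sums of terms $c_jS_j(b)c'_j$, and
let $Y$ consist of all products $c'_jc_k$. Since $X^{t(m+1)}$ has nonzero
image, \eqref{E1.0.1} gives $(bY)^m\neq\{0\}$.
\end{proof}

\subsection{Facts about rings}
A prime algebra $B$ is a subalgebra of its Martindale right ring of
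quotients $Q$ \cite[\S14]{Lam99}. An element $q\in Q$ is represented by a
right $B$-module map $\varphi:I\to B$ defined on a nonzero two-sided ideal,
and two maps are identified if they agree on a nonzero ideal. One has
$qa=\varphi(a)$ for $a\in I$. For $q,q'\in Q$ and any nonzero ideal $I$ of
$B$,
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
qIq'=0\quad\Longrightarrow\quad q=0\ \text{ or }\ q'=0.
\end{equation}

We also use the theorem of Andrunakievich and Ryabukhin that a ring
without nonzero nilpotent elements is a subdirect product of (possibly
noncommutative) domains \cite[Theorem 12.7]{Lam01}.

\begin{lemma}
\label{lem1.3}
Let $y_1,y'_1,\dots,y_m,y'_m$ be elements of an algebra such that any two
with different subscripts commute. For $T\subseteq\{1,\dots,m\}$ put
$y_T=\prod_{j\in T}y_j$ and $c_T=\prod_{j\in T}[y'_j,y_j]$. Then the family
of those $y_T$ for which $c_T\neq0$ is linearly independent.
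\end{lemma}

\begin{proof}
The operator $\prod_{j\in T}[y'_j,-]$ sends $y_T$ to $c_T$, and it kills
$y_{T'}$ unless $T'\supseteq T$. Apply it to a supposed linear relation,
with $T$ maximal among the sets that occur.
\end{proof}

\section{Triangular operads}
\label{sec2}

\begin{construction}
\label{con2.1}
Let $e,e'\geq1$. An algebra \emph{of type} $(e,e')$ is an algebra $A$ with
orthogonal idempotents $\pi_{u,v}$, indexed by
$\ZZ/e\times\ZZ/e'$, whose sum is $1$. Let $Z$ be the center of $A$. Define
$\TT_A(n)$ to be the space of tuples $f=(\lambda;a_1,\dots,a_n;\rho)$ with
\[
\lambda=(\lambda_u)\in Z^{\ZZ/e},\qquad
a_i\in\bigoplus_{u,v}\pi_{u,v}A\pi_{u+i-1,\,v+n-i},\qquad
\rho=(\rho_v)\in Z^{\ZZ/e'},
\]
where $\lambda=0$ unless $e\mid n-1$, and $\rho=0$ unless $e'\mid n-1$. We
call the $a_i$ the \emph{middle entries} of $f$, and the
$\lambda_u,\rho_v$ its \emph{outer entries}. For
$f'=(\lambda';a'_1,\dots,a'_m;\rho')$ set
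\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\begin{split}
f\circ_if'=\big((\lambda_u\lambda'_{u+i-1})_u;\ \
&\hat\rho a_1,\dots,\hat\rho a_{i-1},\ a_ia'_1,\dots,a_ia'_m,\\
&\hat\lambda a_{i+1},\dots,\hat\lambda a_n;\ \
(\rho_v\rho'_{v+n-i})_v\big),
\end{split}
\end{equation}
where $\hat\lambda=\sum_{u,v}\lambda'_{u+i-1}\pi_{u,v}$ and
$\hat\rho=\sum_{u,v}\rho'_{v+n-i}\pi_{u,v}$.

To see that this is an operad, let
$V=\bigoplus_uZx_u\oplus A\oplus\bigoplus_vZy_v$. Identify $f$ with the
$Z$-multilinear operation on $V$ given by
\begin{gather*}
f(x_u,\dots,x_{u+n-1})=\lambda_ux_u,\qquad
f(y_{v+n-1},\dots,y_v)=\rho_vy_v,\\
f(x_u,\dots,x_{u+i-2},\,b,\,y_{v+n-i-1},\dots,y_v)=a_ib
\qquad(b\in\pi_{u+i-1,\,v+n-i}A),
\end{gather*}
and vanishing on all other tuples of vectors $x_u$, $y_v$ and
$b\in\pi_{u,v}A$. These operations compose according to \eqref{E2.1.1}, so
$\TT_A$ is a suboperad of the endomorphism operad of $V$. Type $(1,1)$
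gives the operad described in the introduction.
\end{construction}

\begin{remark}
\label{rem2.2}
The tuples whose outer entries vanish form an ideal $\JJ$. The quotient by
$\JJ$ involves only the commutative algebra $Z$. By \eqref{E2.1.1},
inserting elements of $\JJ$ into two different inputs of any operation
gives zero. Thus $\JJ$ is a linear counterpart of the single-branched
operads of \cite{QXZZ20}.
\end{remark}

\begin{lemma}
\label{lem2.3}
Let $\PP$ be a finitely generated connected suboperad of $\TT_A$. Let $A'$
be the subalgebra generated by the $\pi_{u,v}$ and all entries of elements
of $\PP$. Then $\PP\subseteq\TT_{A'}$, the algebra $A'$ is finitely
generated, and for some $c$
\[
\gamma_\PP(n)\leq cn^c\gamma_{A'}(cn),\qquad
\gamma_{A'}(n)\leq cn^c\gamma_\PP(cn).
\]
\end{lemma}

\begin{proof}
The inclusion is clear. Choose finitely many generators of arity at least
two. Let $W$ be spanned by the elements $\pi_{u,v}w$, where $w$ is $1$ or an
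entry of a generator. A tree monomial of arity $n$ is built by inserting
fewer than $n$ generators, one at a time. By \eqref{E2.1.1} its entries lie
in $W^n$. So $W$ generates $A'$, and
$\dim\PP(n)\leq(n+e+e')\dim W^n$.

An idempotent $\pi_{u,v}$ can be moved past a middle entry by shifting its
subscripts. Hence $W^n$ is spanned by products $z\pi_{u,v}a$, where $z$ is a
monomial of degree at most $n$ in the outer entries of the generators, and
$a$ is a product of at most $n$ of their middle entries. There are
polynomially many $z$, because the outer entries commute. The element $a$
is $1$ or a middle entry of a chain of at most $n$ generators. This gives
the second inequality.
\end{proof}

\section{Substitution operators}
\label{sec3}

In this section $\PP$ is a connected locally finite ns operad of
subexponential growth, $B$ is an admissible quotient of $R$, and $Q$ is the
Martindale ring of $B$. Consider the ideals
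$B_{\geq p}=\bigoplus_{l\geq p,\,r\geq0}B_{l,r}$.

Suppose that $B_{\geq1}\neq0$. Then
$B_{\geq p}\supseteq(B_{\geq1})^p\neq0$ for all $p\geq1$. Substituting
$g\in\PP$ into the $p$th left input is a right module map
$B_{\geq p}\to B$, so it defines an element $s_p(g)\in Q$, linear in $g$.
The sequential and parallel axioms give
\begin{align}
\label{E3.0.1}\tag{E3.0.1}
s_p(f\circ_ig)&=s_{p+i-1}(g)\,s_p(f),\\
\label{E3.0.2}\tag{E3.0.2}
s_p(g)\,s_q(h)&=s_{q+\deg g}(h)\,s_p(g)&&(p<q),\\
\label{E3.0.3}\tag{E3.0.3}
a\,s_p(g)&=s_{p+l}(g)\,a&&(a\in B_{l,r}).
\end{align}
If $B_{\geq1}=0$, put $s_p(\id)=1$ and $s_p(g)=0$ for $\deg g\geq1$. These
relations and the results below then hold trivially, so the proofs assume
$B_{\geq1}\neq0$.

Let $E\subseteq Q$ be the subalgebra generated by all $s_p(g)$. It is
graded by $\deg s_p(g)=\deg g$, since an element of degree $k$ maps
$B_{l,r}$ into $B_{l+k,r}$ for all large $l$.

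\begin{lemma}
\label{lem3.1}
The algebra $E$ has no nonzero nilpotent elements.
\end{lemma}

\begin{proof}
Otherwise there is a homogeneous $X\neq0$ in $E$ with $X^2=0$. Write $X$ as
a linear combination of products of operators $s_p(g)$, and let $w\geq1$
bound the subscripts that occur. Then $X$ acts on $B_{\geq w}$ as a linear
combination of substitutions into the first $w$ left inputs. We can apply
the same combination to any block of $w$ consecutive left inputs.

Choose a homogeneous $a\in B_{\geq w}$ with $Xa\neq0$, and take $Y$ as in
Definition \ref{def1.1} for $b=Xa$. For every $m$ there are
$a_1,\dots,a_m\in aY$ such that
\[
(Xa_1)(Xa_2)\cdots(Xa_m)\neq0.
\]
For each $\alpha\in\{0,1\}^m$ with exactly $\lfloor m/2\rfloor$ ones, put
\[
v_\alpha=(X^{\alpha_1}a_1)(X^{\alpha_2}a_2)\cdots(X^{\alpha_m}a_m).
\]
These elements lie in one component $B_{l,r}$, and $l+r+1\leq Cm$ with $C$
independent of $m$. We claim that they are linearly independent.

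Let $p_j(\beta)$ be the total number of left inputs of the first $j-1$
factors of $v_\beta$. Let $T_\beta$ be the linear map on $B_{l,r}$ that
applies $X$ simultaneously to the blocks
\[
\{p_j(\beta)+1,\dots,p_j(\beta)+w\},\qquad\text{for all $j$ with }\beta_j=0.
\]
The blocks are disjoint, so by the parallel axiom any one of them may be
treated first. We have $T_\beta(v_\beta)=(Xa_1)\cdots(Xa_m)\neq0$.

Now let $\alpha>\beta$ lexicographically, with first difference at $j$.
Then $\alpha_j=1$, $\beta_j=0$ and $p_j(\alpha)=p_j(\beta)$. Treating the
$j$th block first replaces the factor $Xa_j$ of $v_\alpha$ by $X^2a_j=0$.
Hence $T_\beta(v_\alpha)=0$. Applying $T_\beta$ for the least $\beta$ in a
supposed linear relation proves the claim.

Thus $\gamma_\PP(Cm)\geq\binom{m}{\lfloor m/2\rfloor}$ for all $m$, contrary
to subexponential growth.
\end{proof}

The last computation in the next proof is an instance of the fact that
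proper quotients of Thompson's group $F$ are abelian \cite{CFP96}.

\begin{lemma}
\label{lem3.2}
Let $\phi$ be an algebra homomorphism from $E$ to a domain. If
$\deg g=k\geq1$ and $\phi(s_i(g))\neq0$, then
$\phi(s_j(g))=\phi(s_{j+k}(g))$ for all $j>i$.
\end{lemma}

\begin{proof}
Fix $j>i$. Put $x_0=\phi(s_i(g))$ and $x_n=\phi(s_{j+(n-1)k}(g))$ for
$n\geq1$. By \eqref{E3.0.2},
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
x_mx_n=x_{n+1}x_m\qquad(0\leq m<n).
\end{equation}
We must prove that $x_1=x_2$. By \eqref{E3.2.1} with $m=0$, the elements
$x_1,x_2,\dots$ are all zero or all nonzero. We may assume the latter.

\emph{Step 1: a division ring.} Let $W_t$ be the span of the words of
length at most $t$ in $x_0,\dots,x_t$. By \eqref{E3.0.1} we have
$x_0^{j+t}=\phi(s_i(f))$ for some $f$ of degree $(j+t)k$. The same relation
gives $s_q(g)s_i(f')=s_i(f'\circ_{q-i+1}g)$ whenever
$i\leq q\leq i+\deg f'$. Hence $W_tx_0^{j+t}$ lies in the image under
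$\phi\circ s_i$ of the operations of degree at most $(j+2t)k$. Right
multiplication by $x_0$ is injective, so
\begin{equation}
\label{E3.2.2}\tag{E3.2.2}
\dim W_t\leq\gamma_\PP\big((j+2t)k+1\big).
\end{equation}
We now use Jategaonkar's argument on the domain $D=\bigcup_tW_t$. If
$a,b\in D$ are nonzero and $aD\cap bD=0$, then the $2^m$ words of length $m$
in $a,b$ are linearly independent, by induction on $m$. This contradicts
\eqref{E3.2.2}. So $D$ is a right Ore domain and embeds in a division ring.

\emph{Step 2: a commutation relation.} Put $u_n=x_n^{-1}x_{n+1}$ for
$n\geq1$. If $q\geq n+2$, then both $x_n$ and $x_{n+1}$ conjugate $x_q$ to
$x_{q+1}$. So $u_n$ commutes with $x_q$ and with $u_q$. Also
$x_0u_nx_0^{-1}=u_{n+1}$.

Suppose that $[u_2,u_1]\neq0$. Then $[u_{n+1},u_n]\neq0$ for all $n\geq1$.
Lemma \ref{lem1.3}, with $y_t=u_{3t-2}$ and $y'_t=u_{3t-1}$, shows that the
$2^m$ elements
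\[
u_1^{\alpha_1}u_4^{\alpha_2}\cdots u_{3m-2}^{\alpha_m},
\qquad\alpha\in\{0,1\}^m,
\]
are linearly independent. Left multiplication by $x_1x_4\cdots x_{3m-2}$
turns them into the words
$x_{1+\alpha_1}x_{4+\alpha_2}\cdots x_{3m-2+\alpha_m}\in W_{3m}$. This again
contradicts \eqref{E3.2.2}. Hence $u_1u_2=u_2u_1$.

\emph{Step 3: conclusion.} Since $x_2=x_1u_1$, Step 2 gives
\[
x_3x_2^{-1}=x_2u_2x_2^{-1}=x_1u_2x_1^{-1}=x_3^{-1}x_4.
\]
Therefore $x_3^2=x_4x_2=x_2x_3$, and so $x_3=x_2$. Conjugating by
$x_0^{-1}$ gives $x_2=x_1$.
\end{proof}

\begin{proposition}
\label{pro3.3}
The algebra $E$ is commutative, and there is an integer $e\geq1$ such that
\begin{enumerate}
\item[(1)] $s_p(g)=0$ unless $e$ divides $\deg g$;
\item[(2)] $s_{p+e}(g)=s_p(g)$ for all $p$ and $g$.
\end{enumerate}
If $\PP$ is generated in arities at most $d$, then $e\leq d$.
\end{proposition}

\begin{proof}
Let $\deg g=k\geq1$ and $\Delta_p=s_p(g)-s_{p+k}(g)$. Consider a
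homomorphism $\phi$ from $E$ to a domain. If some $\phi(s_i(g))$ is nonzero,
take the least such $i$. Then $\phi(\Delta_p)=0$ for $p<i-k$, and also for
$p>i$ by Lemma \ref{lem3.2}. In all cases
$\phi(\Delta_p\Delta_{p+l})=0$ for $l>k$. By Lemma \ref{lem3.1}, $E$ is a
subdirect product of domains, so $\Delta_p\Delta_{p+l}=0$ for $l>k$. Now
\eqref{E3.0.3} gives $\Delta_pB_{\geq k+1}\Delta_p=0$, and $\Delta_p=0$ by
\eqref{E1.2.1}. Thus
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
s_{p+\deg g}(g)=s_p(g)\qquad\text{for all }p,g.
\end{equation}

Next let $\deg h=k'\geq1$. By \eqref{E3.3.1} we may increase $q$ by
multiples of $k'$ in \eqref{E3.0.2}, so that relation holds for all $p$ and
$q$. The same is true with $g$ and $h$ exchanged. Hence
\[
s_p(g)s_q(h)=s_{q+k}(h)s_p(g)=s_{p+k'}(g)s_{q+k}(h),
\]
and by iteration this equals $s_{p+tk'}(g)s_{q+tk}(h)$ for every $t\geq0$.
Let $c=\gcd(k,k')$, and choose $t$ with $t\equiv0\pmod{k/c}$ and
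$t\equiv1\pmod{k'/c}$. Then $k\mid tk'$ and $k'\mid(t-1)k$. By
\eqref{E3.3.1},
\[
s_p(g)\big(s_q(h)-s_{q+k}(h)\big)=0\qquad\text{for all }p,q.
\]
By \eqref{E3.0.3} it follows that $s_p(g)B\big(s_q(h)-s_{q+k}(h)\big)=0$.

Call $g$ \emph{active} if $\deg g\geq1$ and some $s_p(g)$ is nonzero. By
\eqref{E1.2.1}, the degree of any active operation is a period of every
sequence $(s_q(h))_{q\geq1}$. Let $e$ be the greatest common divisor of the
degrees of the active operations, or $1$ if there are none. Then (1) and
(2) hold, and \eqref{E3.0.2} now says that $E$ is commutative. Finally, if
some operation is active, then so is some generator, by \eqref{E3.0.1}.
\end{proof}

Substitution into the $q$th right input defines elements $s'_q(g)\in Q$ in
the same way. Reversing the order of all inputs replaces $\PP$ by an operad
with the same growth and the same algebra $R$, and it exchanges left and
right. So Proposition \ref{pro3.3} holds for the $s'_q(g)$, with some period
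$e'$. For $f\in\PP(n)$ and $a\in B_{l,r}$ we have
\begin{equation}
\label{E3.3.2}\tag{E3.3.2}
s'_q(f\circ_ig)=s'_{q+n-i}(g)s'_q(f),\qquad a\,s'_q(g)=s'_{q+r}(g)\,a.
\end{equation}
By the parallel axiom, every $s_p(g)$ commutes with every $s'_q(h)$.

\section{The structure theorem}
\label{sec4}

\begin{lemma}
\label{lem4.1}
In the setting of Section \ref{sec3}, there are an algebra $A$ of type
$(e,e')$ and a morphism $\Phi_B:\PP\to\TT_A$ such that, if $\Phi_B(f)=0$,
then every $\partial_if$ vanishes in $B$.
\end{lemma}

\begin{proof}
We work with matrices over $Q$ indexed by $\ZZ/e\times\ZZ/e'$. Let
$\pi_{u,v}$ be the diagonal matrix units. For $b\in B_{l,r}$, let $\tilde b$
have the entry $b$ in each position $((u,v),(u+l,v+r))$ and zeros
elsewhere. The map $b\mapsto\tilde b$ is multiplicative. Reading subscripts
of $s$ modulo $e$ and of $s'$ modulo $e'$, put
\[
\lambda_w(f)=\sum_{u,v}s_{w-u+1}(f)\,\pi_{u,v},\qquad
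\rho_w(f)=\sum_{u,v}s'_{w-v+1}(f)\,\pi_{u,v}.
\]
Let $A$ be generated by all $\pi_{u,v}$, $\tilde b$, $\lambda_w(f)$ and
$\rho_w(f)$. The $\lambda_w(f)$ and $\rho_w(f)$ commute with the
$\pi_{u,v}$, and with one another by Section \ref{sec3}. They commute with
each $\tilde b$ by \eqref{E3.0.3} and \eqref{E3.3.2}. So they are central in
$A$. By Proposition \ref{pro3.3}(1),
\[
\Phi_B(f)=\big(\lambda(f);\ \widetilde{\partial_1f},\dots,
\widetilde{\partial_nf};\ \rho(f)\big)
\]
belongs to $\TT_A(n)$ for $f\in\PP(n)$. The map $\Phi_B$ preserves the
identity and has the stated property.

Let $g\in\PP(m)$. The outer entries of $\Phi_B(f\circ_ig)$ agree with
\eqref{E2.1.1} by \eqref{E3.0.1} and \eqref{E3.3.2}. For $f'=\Phi_B(g)$, the
elements $\hat\lambda$ and $\hat\rho$ in \eqref{E2.1.1} are the scalar
matrices $s_i(g)$ and $s'_{n-i+1}(g)$. So the middle entries agree as well,
because in $B$
\[
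\partial_j(f\circ_ig)=
\begin{cases}
s'_{n-i+1}(g)\,\partial_jf,&j<i,\\
\partial_if\cdot\partial_{j-i+1}g,&i\leq j<i+m,\\
s_i(g)\,\partial_{j-m+1}f,&j\geq i+m.
\end{cases}
\]
Hence $\Phi_B$ is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Let $\cN$ be the intersection of the kernels of the $\Phi_B$, over all
admissible quotients $B$. Suppose that a finite subset of $\cN$ has nonzero
chains of every length. Let $X$ consist of all $\partial_if$ with $f$ in
this subset. Then $X^m\neq\{0\}$ for all $m$, while $X$ vanishes in every
admissible quotient by Lemma \ref{lem4.1}. This contradicts Lemma
\ref{lem1.2}. So $\cN$ is locally nilpotent.

By Proposition \ref{pro3.3} only finitely many types $(e,e')$ occur. For
algebras of one type we have $\prod\TT_A=\TT_{\prod A}$. Hence $\PP/\cN$
embeds in a finite product of triangular operads. Apply Lemma \ref{lem2.3}
to the image of $\PP$ in each factor. It replaces the algebras by finitely
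generated ones, and its second inequality bounds their growth. Its first
inequality gives the converse.
\end{proof}

\begin{example}
\label{ex4.2}
Consider the infinite planar binary tree with a spine $v_1,v_2,\dots$, where
$v_{j+1}$ is the right child of $v_j$. If $j$ is a power of $2$, let the left
child of $v_j$ be a \emph{hair}, by which we mean an internal vertex with
two leaves. Otherwise let it be a leaf. Let $\PP$ be the monomial operad on
one binary generator $\mu$ whose nonzero tree monomials are the finite
subtrees of this tree.

Up to isomorphism, a subtree with at most $n$ internal vertices is given by
an interval of the spine and a subset of its hairs. An interval starting
beyond $v_n$ carries at most one hair, and such intervals give $O(n^2)$
monomials. There are at most $n^2$ other intervals, each with at most
$\log_2n+2$ hairs. Thus $\GK(\PP)\leq3$.

Let $\Phi:\PP\to\TT_A$ be any morphism. If $e>1$, the entry $\lambda$ of
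$\Phi(\mu)$ is zero. If $e=1$, then $\lambda^3=0$, because
$\mu\circ_1(\mu\circ_1\mu)=0$. The same holds for $\rho$. In a middle entry
of the image of a monomial, each internal vertex off the path to the
corresponding leaf contributes a factor $\lambda$ or $\rho$. A path meets at
most one hair, so $\Phi$ kills every subtree with six hairs. Cutting the
infinite tree into consecutive pieces with six hairs each gives nonzero
chains of every length in the intersection of all the kernels. So $\cN$
cannot be chosen nilpotent.
\end{example}

\section{Ns operads without zero divisors}
\label{sec5}

Here Proposition \ref{pro3.3} applies to $R$ itself.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Assume that the growth is subexponential and that $\PP\neq\FF\id$. The
graded algebra $R$ has no homogeneous zero divisors, so it is a domain and
$B=R$ is admissible. For $g\neq0$, each $s_p(g)$ is represented by an
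injective map. It is therefore a nonzerodivisor of the commutative algebra
$E$. In particular $e$ divides $\deg g$.

Let $\sigma$ be the cyclic shift of $E^{\ZZ/e}$, with
$(\sigma c)_p=c_{p+1}$. Put $\iota(g)=(s_p(g))_p$. The map $\iota$ is
injective, and by \eqref{E3.0.1}
\[
\iota(f\circ_ig)=\iota(f)\,\sigma^{i-1}(\iota(g)).
\]
Let $K$ be the subalgebra generated by all $\sigma^j(\iota(g))$. It is
connected graded and concentrated in degrees divisible by $e$. By the
displayed formula it suffices to let $g$ run over generators, so $K$ is
finitely generated. A nonzero operation of positive degree has more than
$e$ inputs. So the formula also shows that
$\fa=\bigoplus_{n\geq2}\iota(\PP(n))$ is an ideal of $K$.

Fix a nonzero $f$ of positive degree, and let $c,c'\in K$ be nonzero and
homogeneous. Then $\iota(f)c=\iota(h)$ and $\iota(f)c'=\iota(h')$ for some
nonzero $h,h'$. Hence $\iota(f)^2cc'=\iota(h\circ_1h')\neq0$, and $K$ is a
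domain. The last assertion follows from the Hilbert-Serre theorem for the
finitely generated $K$-module $\fa$.
\end{proof}

\section{Growth functions}
\label{sec6}

Write $F'(n)=F(n)-F(n-1)$ and $F'(0)=F(0)$. By \cite[Theorem 1.1]{BZ21}, a
function $F:\NN\to\NN$ is equivalent to the growth function of a finitely
generated algebra if
\begin{equation}
\label{E6.0.1}\tag{E6.0.1}
F'(n)\geq n+1\ \ (n\geq0),\qquad F'(m)\leq F'(n)^2\ \ (1\leq n\leq m\leq2n).
\end{equation}
Apart from constant and linear growth, this accounts for all algebras.

Let $\PP$ be a finitely generated locally finite ns operad. We may assume
that it is connected, with generators of arities between $2$ and $d$.
Passing to leading monomials, we may also assume that it is monomial
\cite[Proposition 2.5]{QXZZ20}. Let $g(n)$ be the number of nonzero tree
monomials of weight $n$, that is, with $n$ internal vertices. Then
$\gamma_\PP$ is equivalent to $\sum_{i\leq n}g(i)$. By
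\cite[Theorem 4.11]{QXZZ20}, either $\gamma_\PP$ is bounded by a linear
function or
\begin{equation}
\label{E6.0.2}\tag{E6.0.2}
g(n)\geq n-2\qquad\text{for all }n\geq3.
\end{equation}

\begin{lemma}
\label{lem6.1}
If \eqref{E6.0.2} holds, there is a constant $c\geq1$ such that
$g(m)\leq g(n)^{cm/n}$ whenever $m\geq n\geq4$.
\end{lemma}

\begin{proof}
We cut a nonzero monomial $T$ of weight $m$ into pieces. While the remaining
tree has weight greater than $n$, choose a vertex farthest from the root
whose full subtree has weight greater than $n$. The full subtree at one of
its children has weight between $n/d$ and $n$, and we cut it off. This gives
$t\leq dm/n+1$ pieces of weight at most $n$.

Enlarge each piece to a submonomial of $T$ of weight exactly $n$. List the
pieces in depth-first order. For each piece, record its enlargement together
with the vertex at which the piece starts. Then record, from left to right,
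the edges of the enlargement at which other pieces are grafted onto this
piece. The result is a word of length $2t-1$ in at most $ng(n)+dn$ letters,
and it determines $T$. Thus
\[
g(m)\leq(ng(n)+dn+1)^{2(dm/n+1)}.
\]
By \eqref{E6.0.2} we have $g(n)\geq2$ and $n\leq g(n)^2$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Every growth function of an algebra is that of a monomial algebra, and
hence is realized by an operad \cite[Construction 1.3]{QXZZ20}.

For the converse, if $\gamma_\PP$ is linearly bounded then it is equivalent
to $1$ or $n$, since $g(n)=0$ implies $g(n+1)=0$. So assume \eqref{E6.0.2}.
For $j\geq2$ let $h_j$ be the average of $g$ on $[2^j,2^{j+1})$. Then
$h_j\geq2^{j-1}$. Choose an integer $b$ with $2^b\geq2c$. Applying Lemma
\ref{lem6.1} to an $n\in[2^j,2^{j+1})$ with $g(n)\leq h_j$ gives
\[
h_i\leq h_j^{\,2^{i-j+b}}\qquad(i>j).
\]
For $j\geq b+2$ put $H_j=\sup_{i\geq j-b}h_i^{\,2^{j-b-i}}$. Then
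\begin{equation}
\label{E6.1.1}\tag{E6.1.1}
H_{j+1}\leq H_j^2,\qquad h_{j-b}\leq H_j\leq\max\{h_{j-b},\dots,h_j\}.
\end{equation}
Put $H_j=H_{b+2}$ for $0\leq j<b+2$. Define $F$ by $F(0)=1$ and
$F'(n)=\lceil2^{b+2}H_j\rceil$ for $2^j\leq n<2^{j+1}$. Since
$H_j\geq2^{j-b-1}$ and $H_{j+1}\leq H_j^2$ for all $j$, the function $F$
satisfies \eqref{E6.0.1}. By \eqref{E6.1.1}, for large $J$ the value
$F(2^J-1)$ lies between constant multiples of $\sum_{n<2^{J-b}}g(n)$ and
$\sum_{n<2^J}g(n)$. So $F$ is equivalent to $\gamma_\PP$.
\end{proof}

\section{Symmetric operads}
\label{sec7}

\subsection{The structure theorem for symmetric operads}

\begin{construction}
\label{con7.1}
Let $A$ be an algebra (possibly zero) with center $Z$, and let $\epsilon$ be
a sign. Let $\chi$ be the trivial character of $\SG_n$ if $\epsilon=+$ and
the sign character if $\epsilon=-$. Define $\SO^\epsilon_A(n)$ to be the
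space of tuples $f=(\lambda;a_1,\dots,a_n)\in Z\oplus A^n$, where
$\lambda=0$ if $\epsilon=-$ and $n$ is even. We again call $\lambda$ the
outer entry and the $a_i$ the middle entries. A permutation $\sigma$
permutes the $a_i$ and multiplies the whole tuple by $\chi(\sigma)$. For
$f'=(\lambda';a'_1,\dots,a'_m)$ and $\eta=\epsilon^{(n-i)(m-1)}$, set
\begin{equation}
\label{E7.1.1}\tag{E7.1.1}
\begin{split}
f\circ_if'=(\lambda\lambda';\ \ &\lambda'a_1,\dots,\lambda'a_{i-1},\
\eta a_ia'_1,\dots,\eta a_ia'_m,\\
&\lambda'a_{i+1},\dots,\lambda'a_n).
\end{split}
\end{equation}

To see that this is a symmetric operad, let $\Lambda=\Lambda'=\FF$ if
$\epsilon=+$. If $\epsilon=-$, let $\Lambda$ be an exterior algebra on
infinitely many generators and $\Lambda'$ its odd part. Identify $f$ with
the operation on $(Z\otimes\Lambda')\oplus(A\otimes\Lambda)$ that sends
$((\xi_1,b_1),\dots,(\xi_n,b_n))$ to
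\[
\Big(\lambda\,\xi_1\cdots\xi_n,\ \
\sum_i\epsilon^{n-i}a_i\,\xi_1\cdots\xi_{i-1}\xi_{i+1}\cdots\xi_n\,b_i\Big).
\]
These operations are permuted and composed as stated.
\end{construction}

For $\epsilon=+$ and $\lambda=0$ this is the rule of
\cite[Construction 7.1]{QXZZ20}. The outer entries alone give the operads
$\mathcal{C}om$ and $\mathcal{O}pe$ that appear in \cite{LQX26}. In
characteristic zero, a restriction on cocharacters related to Step 1 below
is known for varieties of polynomial codimension growth \cite{GM10}.

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Let $U=\bigoplus_nU_n$ be the subalgebra of $R$ with
$U_n=R_{n,0}=\PP(n+1)$, so that the last input is marked. The group $\SG_n$
acts on $U_n$. From now on, substitutions may include permutations of the
unmarked inputs, and closed ideals of $U$ are understood accordingly. The
closed ideal generated by a set $X$ of homogeneous elements is spanned by
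the elements $S(cxc')$ with $x\in X$. As before, $S(a)S'(b)$ is obtained from
$ab$ by a substitution. So the product of the closed ideals generated by
$X_1,\dots,X_m$ lies in the closed ideal generated by
$X_1UX_2\cdots UX_m$.

\emph{Step 1: a (locally) nilpotent ideal.} Let $y=(1\,2)$, $y'=(2\,3)$ and
$\zeta=y'y-yy'$. Let $I$ be the closed ideal generated by all $a*\zeta$ with
$a\in U_n$, $n\geq3$. Suppose that $U_n$ contains a nonzero product
\[
(a_1*\zeta)c_1(a_2*\zeta)c_2\cdots(a_m*\zeta).
\]
Then a product of $m$ copies of $\zeta$ on disjoint ordered triples acts
nontrivially on $U_n$. All such products are conjugate, so every product of
at most $m$ disjoint copies acts nontrivially. Apply Lemma \ref{lem1.3} in
$\End_\FF(U_n)$ to $\lfloor n/3\rfloor$ disjoint copies of the pair $y,y'$.
It gives
\[
(\dim U_n)^2\geq\sum_{i\leq m}\binom{\lfloor n/3\rfloor}{i}\geq2^m.
\]
If $I$ is not locally nilpotent, such products exist for all $m$ with
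$n\leq Cm$, and the growth is exponential. If $I$ is not nilpotent, they
exist for all $m$, with $n\geq3m$, and $\GK(\PP)=\infty$. So $I$ is locally
nilpotent (resp.\ nilpotent).

\emph{Step 2: separating the two signs.} On $U_n/I_n$ the transpositions
$y,y'$ commute, so they coincide by the relation $yy'y=y'yy'$. Hence all
transpositions act as a single involution $\theta$. Let $I^\epsilon$ be the
closed ideal generated by all $a*y-\epsilon a$ with $a\in U_n$, $n\geq2$.
Modulo $I$ we have
\[
(a*y-a)\,c\,(b*y+b)=(\theta-1)(\theta+1)(acb)=0.
\]
Thus $I^+I^-\subseteq I$. Put $B^+=U/I^+$. In characteristic $2$ we have
$I^-=I^+$, and we put $B^-=0$.

Suppose that the characteristic is not $2$, and fix $t$ generators of $\PP$.
Let $O$ be the closed ideal generated by $I^-$ and all $a\circ_pg$, where
$p$ is unmarked and $g$ is a generator of even arity. Every monomial of even
arity involves such a generator, so $a\circ_pg\in O$ for all $g$ of even
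arity.

Insert one such $g$ into two unmarked inputs of an element of $U/I^-$.
Exchanging these two inputs changes the sign of the result. It also amounts
to exchanging two blocks of the same even size, which is an even
permutation. So the result is zero. By the pigeonhole principle,
$O^{t+1}\subseteq I^-$. Put $B^-=U/O$.

\emph{Step 3: the morphisms.} Let $B=B^\epsilon$. The group $\SG_n$ acts on
$B_n$ by $\chi$. Consequently $a\circ_pg$ is independent of the unmarked
input $p$. For $\epsilon=-$, this holds because $a\circ_pg=0$ when $g$ has
even arity, and because moving a block of odd size past one input is an odd
permutation.

We thus obtain operators $\lambda(g):a\mapsto a\circ_pg$ on $B_{\geq2}$,
which commute with the left multiplication $\bar b$ by any $b\in U$. They
commute with one another by the parallel axiom, and
\[
\lambda(f\circ_ig)=\lambda(f)\lambda(g),\qquad
\lambda(g*\sigma)=\chi(\sigma)\lambda(g).
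\]
Let $A^\epsilon\subseteq\End_\FF(B_{\geq2})$ be the graded algebra generated
by all $\bar b$ and $\lambda(g)$. For $f\in\PP(n)$ put
$a_i(f)=\chi(\sigma)\overline{f*\sigma}$, where $\sigma$ is any permutation
that moves the $i$th input to the last place. This does not depend on
$\sigma$, and
\[
\Phi^\epsilon(f)=(\lambda(f);a_1(f),\dots,a_n(f))
\]
defines an equivariant map $\PP\to\SO^\epsilon_{A^\epsilon}$. By
equivariance, it suffices to check \eqref{E7.1.1} on the outer entry and on
the last middle entry. The last middle entry of $\Phi^\epsilon(f\circ_ig)$
is $\bar f\bar g$ if $i=n$ and $\lambda(g)\bar f$ if $i<n$, as required. So
$\Phi^\epsilon$ is a morphism.

By \eqref{E7.1.1}, the algebra $A^\epsilon$ is generated by the entries of
the generators of $\PP$. Its component of degree $n$ is spanned by the
products $\lambda(g)\bar f$ with $\deg f+\deg g=n$. So
$\sum_{i\leq n}\dim A^\epsilon_i\leq\gamma_\PP(n+1)^2$, which gives the
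assertion about the growth of $A^\epsilon$.

\emph{Step 4: the kernel.} Let $\cN$ be the common kernel of $\Phi^+$ and
$\Phi^-$ in arities at least two, viewed as a subspace of $U_{\geq1}$. It
annihilates $B^\pm_{\geq2}$, so $\cN^3$ vanishes in $B^+$ and in $B^-$. By
Step 2, a power of $\cN$ lies in $I^+I^-\subseteq I$. Up to a permutation of
inputs, a chain with factors $f_j$ is a product in $U$ of elements
$f_j*\sigma_j$. Step 1 now shows that $\cN$ is locally nilpotent (resp.\
nilpotent).
\end{proof}

\subsection{Prime operads}
Following \cite{LQX26}, we call $\PP$ \emph{prime} if any two nonzero ideals
$\JJ,\JJ'$ contain elements $f\in\JJ$ and $f'\in\JJ'$ with some
$f\circ_if'\neq0$.

\begin{proof}[Proof of Theorem \ref{thm0.5}]
(1) A prime operad has no nonzero nilpotent ideal. By Theorem \ref{thm0.4},
$\ker\Phi^+\cap\ker\Phi^-\cap\PP_{\geq2}=0$. Since $\PP$ is prime and
$\PP_{\geq2}\neq0$, one $\Phi^\epsilon$ is injective.

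By Zorn's lemma, choose a graded ideal $\mathfrak q$ of $A^\epsilon$ that is
maximal subject to $\PP$ embedding in $\SO^\epsilon_A$, where
$A=A^\epsilon/\mathfrak q$. For each nonzero graded ideal of $A$, the
elements of $\PP$ with all entries in it form a nonzero ideal of $\PP$. By
\eqref{E7.1.1} and primeness, two nonzero graded ideals of $A$ have nonzero
product. So $A$ is prime. Note that the entries of $\PP(n)$ lie in
$A_{n-1}$, and that $A$ is spanned by products of an outer entry and a
middle entry.

(2) The outer entries span a finitely generated graded central subalgebra
$C$. Let $\JJ$ be the ideal of elements with outer entry zero. If $\JJ=0$,
then (a) holds and $G_\PP(z)$ is rational. Assume $\JJ\neq0$.

For $a\in A_{n-1}$ with $n\geq2$, write
$f_a=(0;a,-a,0,\dots,0)\in\SO^\epsilon_A(n)$. Let $\fa$ be spanned by the
homogeneous $a$ of degree at least two with $f_a\in\PP$. For $f\in\PP(n)$
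with $n\geq3$, the element $f-\epsilon f*(i\,j)$ shows that
$a_i(f)-a_j(f)\in\fa$. So if one middle entry of $f$ is zero, then all of
them lie in $\fa$. Applied to $f_a\circ_1g$ and $g\circ_if_a$, this shows
that $\fa$ is an ideal. Applied to a nonzero $g\circ_if$ with
$g\in\PP_{\geq3}$ and $f\in\JJ$, it shows that $\fa\neq0$. The permutations
of the $f_a$ give $\dim\PP(n)\geq(n-1)\dim\fa_{n-1}$, and hence
\begin{equation}
\label{E7.1.2}\tag{E7.1.2}
\sum_{i\leq n}\dim\fa_i\leq n^{1+o(1)}.
\end{equation}

We claim that $A$ has a nonzero homogeneous central element $w$ of positive
degree. This is clear if $C\neq C_0$. If $C=C_0$, then every composition of
two operations of positive degree has a zero middle entry. By finite
generation $A_n=\fa_n$ for $n\gg0$, so $\GK(A)=1$. A finitely generated
prime algebra of GK-dimension one is a finite module over its center
\cite{SW84}, and the claim follows.

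Take a homogeneous $0\neq a\in\fa$ and put $M=Aa$. Since $A$ is prime, $M$
is a faithful $A$-module and a graded free $\FF[w]$-module. Suppose that
$M/wM$ is infinite dimensional. It is cyclic over a finitely generated
algebra, so its nonzero components occur with bounded gaps. Then $M$ has at
least quadratic growth, contrary to \eqref{E7.1.2}. Hence $M$ has finite
rank, and $A\subseteq\End_{\FF[w]}(M)$ is finite over $\FF[w]$. In
particular $\GK(A)=1$. The prime finite dimensional $\FF(w)$-algebra
$A\otimes_{\FF[w]}\FF(w)$ is simple, so $\fa\cap\FF[w]\neq0$. Thus
$\fa_n=A_n$ for $n\gg0$.

Put $\delta(f)=\sum_ia_i(f)-\lambda(f)$. By \eqref{E7.1.1},
\begin{equation}
\label{E7.1.3}\tag{E7.1.3}
\delta(f\circ_ig)=\lambda(g)\delta(f)\pm a_i(f)\delta(g).
\end{equation}
Let $L$ be the left ideal generated by the $\delta(g)$, where $g$ runs over
the generators of $\PP$. Then $\delta(\PP)\subseteq L$. For $a\in\fa$, the
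element $f_a\circ_1g$ has $\lambda=0$ and $\delta=\pm a\delta(g)$. So for
$n\gg0$ the map $(\lambda,\delta):\PP(n)\to C_{n-1}\oplus L_{n-1}$ is onto.
Moreover $\PP(n)$ contains the whole kernel of $(\lambda,\delta)$ on
$C_{n-1}\oplus A_{n-1}^{\,n}$, which is spanned by permutations of the
$f_a$. This proves (b). It also gives
\[
\dim\PP(n)=(n-1)\dim A_{n-1}+\dim C_{n-1}+\dim L_{n-1}\qquad(n\gg0).
\]
The Hilbert series of $A$, $C$ and $L$ are rational, and hence so is
$G_\PP(z)$.

It remains to realize all such data. This is clear in case (a). In case (b),
put $\PP(1)=\FF\id$ and define $\PP(n)$ by the stated formula for all
$n\geq2$. By \eqref{E7.1.3} this is a suboperad of $\SO_A^\epsilon$. By
\cite{SW84}, $A$ is noetherian and finite over its center, so
$\GK(\PP)=2$ and $L$ is finitely generated. We have
\[
\lambda(f\circ_1g)=\lambda(f)\lambda(g),\qquad
\delta(f_a\circ_1g)=\pm a\delta(g),\qquad f_a\circ_1f_b=\pm f_{ab}.
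\]
Since $C$, $L$ and $A$ are finitely generated, these identities show that
$\PP(n)$ is generated by operations of smaller arity for $n\gg0$.

Finally, each nonzero ideal contains an element with a nonzero middle entry,
as one sees by replacing $f$ with $f_a\circ_1f$ if necessary. If $a_i(f)$ and
$a_j(g)$ are nonzero, choose a homogeneous $b$ of positive degree with
$a_i(f)\,b\,a_j(g)\neq0$. Then $f\circ_i(f_b\circ_1g)\neq0$. So $\PP$ is
prime.
\end{proof}

\subsection{Simple algebras}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
Let $\PP$ be the ns (resp.\ symmetric) operad of operations on $V$ generated
by the product $\mu$. Then $\dim\PP(n)$ is $b_n(V)$ (resp.\ $c_n(V)$). Since
$V^2=V$, the map $f\mapsto f\circ_1\mu$ is injective, so these sequences are
weakly increasing. It therefore suffices to draw the conclusion when $\PP$
has subexponential growth.

Let $\cN$ be a locally nilpotent ideal, and suppose that
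$f(v_1,\dots,v_n)\neq0$ for some $f\in\cN$. This vector generates $V$ as an
ideal. Hence
\[
v_1=\sum_jh_j(\dots,v_1,\dots)
\]
for finitely many $h_j\in\cN$ and suitable other arguments. Iterating
expresses $v_1$ as a sum of values of arbitrarily long chains in the $h_j$.
So $v_1=0$, a contradiction. Thus $\cN=0$, and the morphism of Theorem
\ref{thm0.1} (resp.\ Theorem \ref{thm0.4}) is injective on $\PP_{\geq2}$.

Let $\JJ\subseteq\PP_{\geq2}$ be the ideal of elements whose outer entries
vanish in every factor. By Remark \ref{rem2.2} (resp.\ \eqref{E7.1.1}), we
have $\mu(f,g)=0$ for all $f,g\in\JJ$. So the values of $\JJ$ span an ideal
of $V$ with zero square, and $\JJ=0$.

Each outer entry of $\mu$ vanishes unless the corresponding period is $1$
(resp.\ $\epsilon=+$). It follows that the associator
$\mu\circ_1\mu-\mu\circ_2\mu$ lies in $\JJ$, and so $V$ is associative. In
the symmetric case the commutator also lies in $\JJ$. Then $V$ is a simple
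commutative associative algebra, that is, a field.
\end{proof}

\end{document}
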